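\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{The exact order of convergence of Carr's randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the error made in an optimal stopping problem when the maturity is replaced by a sum of $n$ independent exponential times. For an arbitrary Feller process and a smooth payoff, we show that the error is $O(1/n)$ for almost every maturity. We then prove a uniform bound of this order under a Harnack inequality in the time variable. For L\'evy processes with a nondegenerate Gaussian part, in any dimension and with arbitrary jumps, the uniform bound also holds for payoffs with convex kinks. In particular, Carr's approximation of the American put converges at the rate $1/n$, without logarithmic loss, and this order cannot be improved. The proofs use resolvents and the Riesz representation of the value, and need no regularity of the exercise boundary.
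\end{abstract}

\maketitle

\section{Introduction}

Consider an agent who observes a Markov process and may stop it at any time up to a maturity $T$, in return for a discounted payoff. Now replace the calendar by a clock which rings after independent exponential times of mean $T/n$, and let the right to stop expire at the $n$th ring. The new problem splits into $n$ perpetual ones, which can often be solved in closed form. We ask how far its value is from the value of the original problem.

This approximation, also called \emph{Canadization}, was proposed for the American put by Carr \cite{Carr}. It coincides with the method of lines \cite{MH} and has become a standard tool in models with jumps, see, e.g., \cite{ACU,KS,Lev}. Its convergence was proved by Bouchard, El Karoui and Touzi \cite{BET}. Analytically, it is the implicit Euler scheme for a parabolic obstacle problem. For payoffs in the domain of the generator, the theory of nonlinear semigroups therefore gives the order $n^{-1/2}$ in the maximum norm \cite{CL}, and the order $n^{-1}$ in Hilbert space norms when the problem is variational \cite{Bai,NSV,Rulla}. For the heat operator and regular data, maximum norm estimates with a small loss in the exponent go back to Fetter \cite{Fetter}.

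In practice, beginning with \cite{Carr}, the method is combined with Richardson extrapolation, which presupposes an error of order $1/n$. The results just mentioned do not provide this order for the price of a put, since the price is a point value and the payoff has a kink. To the best of our knowledge, the question has remained open even in the Black--Scholes model. The difficulty is that the local error of the scheme involves the second time derivative of the value. This derivative blows up at maturity, and in several dimensions it need not be bounded near the exercise boundary.

We settle the question as follows. Theorem \ref{thm:levy} gives the bound $C/n$, uniformly in the initial state, for every L\'evy process in $\R^d$ with a nondegenerate Gaussian part and a class of payoffs which contains puts, basket puts and puts on a minimum. Proposition \ref{prop:sharp} shows that this order is attained in every nontrivial problem of the class. For payoffs in the domain of the generator, Theorem \ref{thm:harnack} gives the same bound for every process that satisfies a Harnack inequality in time. Without any such assumption the error can be of order $n^{-1/2}$, but for smooth payoffs this happens only on a null set of maturities (Theorem \ref{thm:general}). We do not prove an asymptotic expansion of the error, and we do not treat kinked payoffs in pure jump models.

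The problem is formalized in Section \ref{sec:setting}. Section \ref{sec:general} deals with general Markov dynamics, and Section \ref{sec:uniform} contains the uniform estimate. L\'evy processes are treated in Section \ref{sec:levy}. Section \ref{sec:put} applies the results to American options.

\section{The Randomized Stopping Problem}\label{sec:setting}

Let $X$ be a conservative strong Markov process with right-continuous paths in a metric space $E$, let $r\geq0$, and write $P_tf(x)=e^{-rt}\E_x f(X_t)$. We assume that $(P_t)$ is a strongly continuous semigroup on a closed algebra $\B$ of bounded continuous functions which contains the constants. For a Feller process one can take $\B=C_0(E)+\R$, and for a L\'evy process the bounded uniformly continuous functions. The generator of $(P_t)$ is denoted by $L$, its domain by $D(L)$, and the supremum norm by $\|\cdot\|$. For $g\in\B$, let
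\[
V(t,x)=\sup_{\tau\leq t}\E_x\left\{e^{-r\tau}g(X_\tau)\right\}.
\]

Fix $T>0$ and $n\geq1$, and put $h=T/n$. Let $0=S_0<S_1<\dots$ be the arrival times of a Poisson process with rate $1/h$, independent of $X$. Let $N_s=n-\#\{1\leq k\leq n:S_k\leq s\}$ be the number of remaining periods. Carr's approximation is
\[
V_n(T,x)=\sup_{\tau\leq S_n}\E_x\left\{e^{-r\tau}g(X_\tau)\right\},
\]
where $\tau$ runs through the stopping times of $(N,X)$. Both $V$ and $V_n$ are positively homogeneous and $1$-Lipschitz as functions of $g$. Conditioning on the Poisson process shows that
\begin{equation}\label{eq:info}
V_n(T,x)\leq \E\, V(S_n,x).
\end{equation}
We use the normalized resolvent $J=(I-hL)^{-1}$ and the operators $\Gamma_t=\int_0^tP_s\,ds$. They satisfy
\begin{equation}\label{eq:J}
J^k=\E P_{S_k},\qquad h\sum_{j=1}^kJ^j=\E\,\Gamma_{S_k},\qquad J^{k+1}-J^k=hLJ^{k+1}.
\end{equation}

\subsection{Connection to the implicit Euler scheme}
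Let $v_k$ be the value with $k$ periods of mean $h$ left. By dynamic programming, $v_0=g$ and $v_k$ solves, in a suitable weak sense,
\[
\min\left\{\frac{v_k-v_{k-1}}{h}-Lv_k,\ v_k-g\right\}=0.
\]
This is the implicit time discretization of $\min\{\partial_tV-LV,V-g\}=0$. Our results can thus be read as maximum norm error estimates for that scheme. The proofs do not use this formulation.

\section{General Markov dynamics}\label{sec:general}

All our comparisons rest on Dynkin's formula for the pair $(N,X)$. Let $w_0,\dots,w_n\in D(L)$ and put $f_k=(w_k-w_{k-1})/h-Lw_k$, which is equivalent to $w_k=J(w_{k-1}+hf_k)$. Then, for every stopping time $\tau\leq S_n$,
\begin{equation}\label{eq:dynkin}
w_n(x)=\E_x\left\{e^{-r\tau}w_{N_\tau}(X_\tau)+\int_0^\tau e^{-rs}f_{N_s}(X_s)\,ds\right\}.
\end{equation}
Moreover, for $f\in\B$ and $1\leq k\leq n$,
\begin{equation}\label{eq:occupation}
\E_x\left\{\int_0^{S_n}e^{-rs}f(X_s)\mathbf 1_{\{N_s=k\}}ds\right\}=hJ^{n-k+1}f(x).
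\end{equation}

\subsection{A Riesz representation of the value}
We approximate $V$ by a potential with a continuous density, using the classical penalization method, see \cite{BL}. Fix a smooth, convex, nonincreasing function $\beta$ which is affine on $(-\infty,0]$, vanishes on $[1,\infty)$ and has $\beta(0)=1$. Let $g\in D(L)$, and let $m\in\B$ be such that $m\geq0$ and $\alpha:=Lg+m\geq0$. For $\eps>0$, consider
\begin{equation}\label{eq:pen}
\partial_tu=Lu+\sigma,\qquad \sigma=m\,\beta\left(\frac{u-g}{\eps}\right),\qquad u(0)=g.
\end{equation}
We use the following standard fact \cite[Theorems 6.1.2 and 6.1.5, and the proof of the latter]{Pazy}. A semilinear equation with a $C^1$ nonlinearity that is globally Lipschitz in the unknown, and with initial value in $D(L)$, has a unique global classical solution. Its time derivative is the mild solution of the differentiated equation.

Accordingly, $\theta=\partial_tu$ is the mild solution of
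\[
\partial_t\theta=L\theta-c\theta,\qquad\theta(0)=\alpha,\qquad\text{where }c=-\frac m\eps\,\beta'\left(\frac{u-g}{\eps}\right)\geq0.
\]
The evolution operators of this equation are the Feynman--Kac operators
\[
Q_{t,s}f(x)=\E_x\left\{\exp\left(-\int_0^{t-s}\big(r+c(t-a,X_a)\big)da\right)f(X_{t-s})\right\},\qquad s\leq t.
\]
We write $\Theta(t)=P_t\alpha$ and $\nu=c\theta=-\partial_t\sigma$.

\begin{lemma}\label{lem:pen}
We have $\theta\geq0$, $\nu\geq0$ and
\begin{equation}\label{eq:balance}
\theta(t)+\int_0^tP_{t-s}\nu(s)\,ds=\Theta(t).
\end{equation}
The functions $\sigma$ and $c$ are nonincreasing in $t$, $0\leq\sigma\leq m$, and $\sigma=0$ where $u\geq g+\eps$. Furthermore, $V\leq u\leq V+\eps$.
\end{lemma}

\begin{proof}
We have $\theta(t)=Q_{t,0}\alpha\geq0$, and \eqref{eq:balance} is the mild form of the equation for $\theta$. Hence $u$ is nondecreasing in $t$ and $u\geq g$. The statements on $\sigma$ and $c$ follow from the shape of $\beta$. For $\tau\leq t$, Dynkin's formula gives
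\begin{equation}\label{eq:riesz}
u(t,x)=\E_x\left\{e^{-r\tau}u(t-\tau,X_\tau)+\int_0^\tau e^{-rs}\sigma(t-s,X_s)\,ds\right\}.
\end{equation}
Thus $V\leq u$. Taking for $\tau$ the first time $s$ with $u(t-s,X_s)\leq g(X_s)+\eps$, we get $u\leq V+\eps$.
\end{proof}

With $\tau=t$, formula \eqref{eq:riesz} is the Riesz representation of $u$, with density $\sigma$. Put $u_k=u(kh)$, $\sigma_k=\sigma(kh)$ and
\[
D_k=\theta(kh)-\frac1h\int_{(k-1)h}^{kh}\theta(s)\,ds.
\]
Then \eqref{eq:pen} yields
\begin{equation}\label{eq:defect}
\frac{u_k-u_{k-1}}h-Lu_k=\sigma_k-D_k.
\end{equation}
Finally, let
\[
\tau^*=\inf\{s\geq0:u_{N_s}(X_s)\leq g(X_s)+\eps\}.
\]
Then $\tau^*\leq S_n$, the defining inequality holds at $\tau^*$, and $\sigma_{N_s}(X_s)=0$ for $s<\tau^*$.

\subsection{First order convergence for almost every maturity}

\begin{theorem}\label{thm:general}
Let $g\in D(L^2)$ and $x\in E$. Then $t\mapsto V(t,x)+\frac12\|L^2g\|t^2$ is convex, and for all $T$ and $n$
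\[
-\frac{T^2}{2n}\|L^2g\|\leq V_n(T,x)-V(T,x)\leq\frac{T}{\sqrt n}\|Lg\|.
\]
For Lebesgue almost every $T$, we have $V_n(T,x)-V(T,x)=O(1/n)$.
\end{theorem}

\begin{proof}
Write $f=Lg$ and choose $m=f^-$. Then $\alpha=f^+$ and $cf\leq0$. For $a>0$, it follows that
\[
\theta(a)\geq Q_{a,0}f=f+\int_0^aQ_{a,s}\big(Lf-c(s)f\big)ds\geq f-a\|Lf\|.
\]
Since also $\theta(a)\geq0$, we get $\theta(a)\geq\theta(0)-a\|Lf\|$. As $c$ is nonincreasing in time,
\[
\theta(t+a)=Q_{t+a,a}\theta(a)\geq Q_{t,0}\theta(a)\geq\theta(t)-a\|Lf\|.
\]
Letting $\eps\to0$ proves the convexity. The same inequality gives $D_k\geq-\frac h2\|Lf\|$. Thus \eqref{eq:dynkin} and \eqref{eq:defect}, applied at $\tau^*$, show that
\[
V(T,x)\leq u_n(x)\leq V_n(T,x)+\eps+\frac h2\|Lf\|\,\E S_n,
\]
which is the lower bound. The upper bound follows from \eqref{eq:info}, because $0\leq\theta\leq\|f\|$ and $S_n$ has mean $T$ and variance $T^2/n$.

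A bounded semiconvex function has a second order Taylor expansion at almost every $T$. At such a point, the remainder is at most $\eta(s-T)^2+C_\eta(s-T)^4$ for every $\eta>0$ and all $s\geq0$. Since $\E(S_n-T)^4=O(n^{-2})$, inequality \eqref{eq:info} gives
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\,n\big(V_n(T,x)-V(T,x)\big)\leq\frac{T^2}2\,\partial_t^2V(T,x).
\end{equation}
Together with the lower bound, this proves the last claim.
\end{proof}

\begin{remark}\label{rem:counter}
Exceptional maturities do occur. Let $X_t=x+t$ and $r=0$. Take $g\in C_c^\infty(\R)$ with $g\leq0$ on $[0,1]$, $g(1/2)=g(1)=0$ and $g'(1)>0$. Then $V(1,0)=0$. In the randomized problem, wait until $S_n$ if $hN_{1/2}>1/2$, and stop at $S_n\wedge\frac12$ otherwise. By Taylor's formula this earns $g'(1)\E(hN_{1/2}-1/2)^++O(1/n)$, which is of order $n^{-1/2}$ by the central limit theorem.
\end{remark}

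\section{Uniform first order convergence}\label{sec:uniform}

By Remark \ref{rem:counter}, a uniform estimate needs some smoothing by the process. We work with the following assumptions on the dynamics and on the payoff:
\begin{itemize}
\item[\textbf{(A1)}] there is $\gamma\geq1$ such that $t\mapsto t^\gamma P_tf(x)$ is nondecreasing on $(0,2T]$ for all $x\in E$ and all nonnegative $f\in\B$,
\item[\textbf{(A2)}] $g\in\B$, and there is $K\geq0$ such that $P_tg\geq g-Kt$ for all $t\geq0$.
\end{itemize}
Assumption \textbf{(A1)} is a Harnack inequality of Li--Yau type \cite{LY} at a single point of the state space. Assumption \textbf{(A2)} is a weak form of $Lg\geq-K$, and it allows convex kinks.

\begin{theorem}\label{thm:harnack}
Assume \textbf{\textup{(A1)}} and let $g\in D(L)$. Then, with a constant $C$ depending only on $\gamma$,
\[
\sup_{x\in E}|V_n(T,x)-V(T,x)|\leq\frac{C}{n}\big(\|g\|+T\|Lg\|\big).
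\]
\end{theorem}

We deduce the theorem from Proposition \ref{prop:main} below, which is designed to cover kinked payoffs as well. By a change of the time scale, we take $T=1$. In this section, $C$ denotes constants which depend only on $\gamma$.

\subsection{Preliminary estimates}
For $t+a\leq2$, the operator $P_{t+a}-(t/(t+a))^\gamma P_t$ is positive by \textbf{(A1)}, and it maps $1$ to a constant not exceeding $\gamma a/t$. Hence $\|P_{t+a}-P_t\|\leq2\gamma a/t$. As $L$ is closed and densely defined, $P_t$ maps $\B$ into $D(L)$ for $t>0$, and
\begin{equation}\label{eq:analytic}
\|LP_t\|\leq\frac{2\gamma}{t\wedge1},\qquad\qquad tLP_tf\geq-\gamma P_tf\quad\text{for }f\geq0,\ 0<t<2.
\end{equation}
We may assume $n\geq10$. Since $\E S_j^{-1}=1/((j-1)h)$, we obtain from \eqref{eq:J} that
\begin{equation}\label{eq:LJ}
\|LJ^j\|\leq C\qquad\text{for }j\geq n/5.
\end{equation}

If $g$ satisfies \textbf{(A2)}, then $P_ag\in D(L^2)$, $LP_ag\geq-K$, and $P_ag\to g$ uniformly as $a\to0$. By homogeneity, it therefore suffices to study payoffs with
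\begin{equation}\label{eq:normal}
g\in D(L^2),\qquad\|g\|\leq1,\qquad Lg\geq-1.
\end{equation}
For such $g$, we use \eqref{eq:pen} with $m=1$ and $\eps\leq h$. Then $\alpha=Lg+1$, $|u|\leq2$ and $0\leq\sigma\leq1$. Since $\Theta(t)=LP_tg+e^{-rt}$, it follows from \eqref{eq:balance} and \eqref{eq:analytic} that
\begin{equation}\label{eq:macro}
0\leq\theta(t)\leq\Theta(t)\leq C,\qquad|\partial_t\Theta(t)|\leq C\qquad\text{for }t\geq1/16.
\end{equation}
We also write
\begin{equation}\label{eq:A}
A(t)=\Gamma_t\alpha=P_tg-g+\Gamma_t1,\qquad\text{so that }\ \partial_tA=\Theta\ \text{ and }\ 0\leq A(t)\leq2+t.
\end{equation}
As $\alpha\in D(L)$, the function $\theta$ is now a classical solution, and we put $q=\partial_t\theta=L\theta-\nu$.

The next lemma says that the value is semiconvex in time away from maturity. For the heat operator, estimates of this kind are known, see \cite{ACM,FRS}. The proof below uses only \textbf{(A1)}.

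\begin{lemma}\label{lem:semiconvex}
We have $q(t)\geq-C$ for $t\geq1/4$.
\end{lemma}

\begin{proof}
Let $t_1=1/16$ and $t_2=1/8$, and for $t\geq t_1$ put $y(t)=\int_{t_1}^{t\wedge t_2}P_{t-s}q(s)\,ds$. For $t\leq t_2$, we insert $q=L\theta-\nu$ and $\theta(s)=P_{s-t_1}\theta(t_1)-\int_{t_1}^sP_{s-a}\nu(a)\,da$. This gives
\[
y(t)=(t-t_1)LP_{t-t_1}\theta(t_1)-\int_{t_1}^t\big((t-a)LP_{t-a}+P_{t-a}\big)\nu(a)\,da.
\]
By \eqref{eq:analytic} and \eqref{eq:balance}, $y(t)\leq2\gamma\|\theta(t_1)\|+\gamma\Theta(t)\leq C$. For $t>t_2$ we have $y(t)=P_{t-t_2}y(t_2)$, so $y\leq C$ everywhere. For $t\geq1/4$, integration by parts gives a lower bound as well:
\[
y(t)=P_{t-t_2}\theta(t_2)-P_{t-t_1}\theta(t_1)+\int_{t_1}^{t_2}LP_{t-s}\theta(s)\,ds\geq-C.
\]

The function $q$ is the mild solution of $\partial_tq=(L-c)q-\theta\,\partial_tc$, and $\partial_tc\leq0$. Hence $q(t)\geq Q_{t,s}q(s)$ for $s\leq t$. Moreover, $y$ is the mild solution of $\partial_ty=(L-c)y+cy+\mathbf1_{[t_1,t_2]}q$ with $y(t_1)=0$. Therefore, for $t\geq1/4$,
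\[
(t_2-t_1)q(t)\geq\int_{t_1}^{t_2}Q_{t,s}q(s)\,ds=y(t)-\int_{t_1}^tQ_{t,s}\big(c(s)y(s)\big)ds.
\]
The right hand side is at least $-C$, because $\int_{t_1}^tQ_{t,s}c(s)\,ds\leq1$.
\end{proof}

\subsection{The randomized potential}
We now keep the Riesz density $\sigma$ and pass it through the resolvents of the randomized problem. Building a candidate for one stopping problem from the Riesz density of another, by changing the resolvent, is a technique of Christensen and Lempa \cite[Section 3.2]{ChL}. Define
\[
w_0=g,\qquad w_k=J(w_{k-1}+h\sigma_k),\qquad e_k=w_k-u_k.
\]

\begin{lemma}\label{lem:upper}
For $1\leq k\leq n$ and $t=kh$, we have $e_k\leq\E A(S_k)-A(t)+Ch\big(1+\Theta(t)\big)$.
\end{lemma}

\begin{proof}
For $0<s\leq t$, let $i(s)=k+1-\lceil s/h\rceil$, so that $(i(s)-1)h\leq t-s<i(s)h$. We solve the recursion for $w_k$ and the equation for $u$, and insert $\sigma(a)=1-\int_0^a\nu(s)\,ds$. In view of \eqref{eq:J}, this yields
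\[
w_k=g+\E A(S_k)-\int_0^t\big(\E\,\Gamma_{S_{i(s)}}\big)\nu(s)\,ds,\qquad u_k=g+A(t)-\int_0^t\Gamma_{t-s}\nu(s)\,ds.
\]
Let $i_0=\lceil4\gamma+6\rceil$. The times $s$ with $i(s)<i_0$ contribute to $e_k$ at most $\Gamma_{i_0h}\int_0^t\nu(s)\,ds\leq i_0h$.

Now let $i=i(s)\geq i_0$, $a=t-s$ and $f\geq0$. Assumption \textbf{(A1)} gives $P_bf\leq(a/b)^\gamma P_af$ for $b\leq a$, and the reverse inequality for $a\leq b\leq2$. Thus, for every $S>0$,
\[
\Gamma_Sf-\Gamma_af\geq H(S)P_af,\qquad H(S)=\int_a^{S\wedge2}(a/b)^\gamma\,db.
\]
We have
\[
H(S)\geq S-a-C\,\frac{(S-a)^2}a\left(1+(a/S)^{\gamma+1}\right).
\]
For $S\leq2$ this is Taylor's formula. For $S>2$ it holds because $H(S)\geq0$ and $S-a\geq a$. Furthermore, $\E S_i\geq a$, $\E(S_i-a)^4\leq Ca^2h^2$ and $\E(a/S_i)^{2\gamma+2}\leq C$. By the Cauchy--Schwarz inequality, $\E H(S_i)\geq-Ch$. Hence the remaining times $s$ contribute at most $Ch\int_0^tP_{t-s}\nu(s)\,ds$, which is bounded by $Ch\Theta(t)$ according to \eqref{eq:balance}.
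\end{proof}

\begin{lemma}\label{lem:final}
Let $l=\lceil n/2\rceil$. Then $|e_n|\leq Ch$ and $h\sum_{k=l+1}^nJ^{n-k+1}D_k^+\leq Ch$.
\end{lemma}

\begin{proof}
By \eqref{eq:macro}, \eqref{eq:A} and Taylor's formula, $A(s)\leq A(1)+\Theta(1)(s-1)+C(s-1)^2$ for all $s\geq0$. So $\E A(S_n)-A(1)\leq Ch$, and Lemma \ref{lem:upper} gives $e_n\leq Ch$.

By \eqref{eq:defect}, $e_k=J(e_{k-1}+hD_k)$. Hence $e_n=Z+Z'$, where
\[
Z=h\sum_{k=1}^lJ^{n-k+1}D_k,\qquad Z'=h\sum_{k=l+1}^nJ^{n-k+1}D_k.
\]
We claim that $|Z|\leq Ch$. Let $\bar u_k$ and $\bar\sigma_k$ be the averages of $u$ and $\sigma$ over $[(k-1)h,kh]$. Then $D_k=L(u_k-\bar u_k)-(\bar\sigma_k-\sigma_k)$, and
\[
0\leq u_k-\bar u_k\leq\int_{(k-1)h}^{kh}\Theta(s)\,ds,\qquad0\leq\bar\sigma_k-\sigma_k\leq\sigma_{k-1}-\sigma_k.
\]
For $k\leq l$, write $n-k+1=j+j'$ with $j,j'\geq n/5$. By \eqref{eq:LJ}, $J^j\Theta(s)=P_s(LJ^jg+J^j1)\leq C$. Consequently,
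\[
\|J^{n-k+1}L(u_k-\bar u_k)\|\leq\|LJ^{j'}\|\,\|J^j(u_k-\bar u_k)\|\leq Ch.
\]
Summation by parts, together with \eqref{eq:J} and \eqref{eq:LJ}, gives
\[
\sum_{k=1}^lJ^{n-k+1}(\sigma_{k-1}-\sigma_k)\leq1+\sum_{k=1}^{l-1}\|J^{n-k+1}-J^{n-k}\|\leq C.
\]
The claim follows.

For $k>l$, Lemma \ref{lem:semiconvex} shows that $D_k\geq-Ch$. Thus $Z'\geq-Ch$ and $e_n\geq-Ch$. Finally, $D_k^+\leq D_k+Ch$ for these $k$, and $Z'=e_n-Z\leq Ch$.
\end{proof}

\subsection{The main estimate}
The roughness of the payoff enters only through the function
\[
M(t,x)=1+\sup_{t/2\leq s\leq2}s^2\,|\partial_s^2\Theta(s,x)|\quad(0<t\leq1),\qquad M(0,x)=1.
\]
It is determined by the European value $P_sg$ alone.

\begin{proposition}\label{prop:main}
Assume \textbf{\textup{(A1)}} with $T=1$, and \eqref{eq:normal}. Then, for all $x\in E$,
\[
-\frac Cn\,\sup_{\tau\leq S_n}\E_x\left\{M(hN_\tau,X_\tau)^{2/3}\right\}\leq V_n(1,x)-V(1,x)\leq\frac Cn.
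\]
\end{proposition}

\begin{proof}
Since $V\leq u\leq V+h$, it suffices to compare $V_n(1,\cdot)$ with $u_n$.

(1) \emph{The upper bound.} Let $\tau\leq S_n$, $S=S_{n-l}$ and $F=\E u(S_l)-u_l$. Conditioning on the Poisson process and using \eqref{eq:riesz} from time $S$ on, we obtain
\[
\E_x\left\{e^{-r\tau}g(X_\tau)\mathbf1_{\{\tau\geq S\}}\right\}\leq\E_x\left\{e^{-rS}u(S_n-S,X_S)\mathbf1_{\{\tau\geq S\}}\right\}.
\]
The variable $S_n-S$ has the law of $S_l$ and is independent of the past up to $S$. On $\{\tau<S\}$ we use $g\leq u$. By \eqref{eq:dynkin}, \eqref{eq:occupation} and \eqref{eq:defect}, it follows that
\begin{align*}
\E_x\left\{e^{-r\tau}g(X_\tau)\right\}&\leq\E_x\left\{e^{-r(\tau\wedge S)}u_{N_{\tau\wedge S}}(X_{\tau\wedge S})\right\}+J^{n-l}F^+(x)\\
&\leq u_n(x)+h\sum_{k=l+1}^nJ^{n-k+1}D_k^+(x)+J^{n-l}F^+(x).
\end{align*}
The sum is at most $Ch$ by Lemma \ref{lem:final}.

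For the last term, note that $lh\geq1/2$, $|u|\leq2$ and $0\leq\theta(lh)\leq C$. So Lemma \ref{lem:semiconvex} gives
\[
u(s)\geq u_l+\theta(lh)(s-lh)-C(s-lh)^2\qquad\text{for all }s\geq0,
\]
whence $F\geq-Ch$. On the other hand, $J^{n-l}q(s)\leq LJ^{n-l}\theta(s)\leq C$ for $s\geq1/4$. The same Taylor argument, with the inequalities reversed, shows that $J^{n-l}F\leq Ch$. Therefore $J^{n-l}F^+\leq J^{n-l}F+Ch\leq Ch$.

(2) \emph{The lower bound.} By \eqref{eq:dynkin}, $w_n(x)=\E_x\{e^{-r\tau^*}w_{N_{\tau^*}}(X_{\tau^*})\}$. Consider the following rule. At time $\tau^*$, with $k$ periods left, stop if $g\geq J^kg$ at the current state, and otherwise wait until $S_n$. This rule shows that
\[
V_n(1,x)\geq w_n(x)-\E_x\left\{e^{-r\tau^*}\ell_{N_{\tau^*}}(X_{\tau^*})\right\},\qquad\ell_k=\min\{w_k-g,\ w_k-J^kg\}.
\]
We have $w_n\geq u_n-Ch$ by Lemma \ref{lem:final}, and $\ell_0=0$. It remains to prove that
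\begin{equation}\label{eq:loss}
\ell_k(z)\leq Ch\,M(kh,z)^{2/3}\qquad\text{whenever }k\geq1\text{ and }u_k(z)\leq g(z)+\eps.
\end{equation}

Fix such $k$ and $z$, put $t=kh$ and $M=M(t,z)$, and suppress $z$ from the notation. Since $P_tg\leq u_k\leq g+h$, formula \eqref{eq:A} gives $A(t)\leq2t$. Thus $0\leq A\leq2t$ on $[0,t]$, while $|A'''|\leq4M/t^2$ on $[t/2,2]$. Expand $A(t-a)$ and $A(t-2a)$ around $t$, with $a=tM^{-1/3}/4$. This yields $a|A'(t)|+a^2|A''(t)|\leq Ct$, that is,
\begin{equation}\label{eq:landau}
\Theta(t)=A'(t)\leq CM^{1/3},\qquad t|A''(t)|\leq CM^{2/3}.
\end{equation}
For all $s\geq0$, we then have
\[
A(s)-A(t)\leq A'(t)(s-t)+\tfrac12A''(t)(s-t)^2+CM\,\frac{|s-t|^3}{t^2}.
\]
On $[t/2,2]$ this is Taylor's formula. Outside this interval $|s-t|\geq t/2$, so the cubic term dominates the other two by \eqref{eq:landau}. It also dominates the left hand side, which is nonpositive for $s<t/2$ and at most $2+s$ for $s>2$.

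The variable $S_k$ has mean $t$ and variance $th$, and $\E|S_k-t|^3\leq Ct^2hk^{-1/2}$. Lemma \ref{lem:upper} and \eqref{eq:landau} now give
\[
w_k-g\leq e_k+\eps\leq Ch\big(M^{2/3}+Mk^{-1/2}\big).
\]
Also $w_k-J^kg\leq kh$, because $\sigma\leq1$. Since $\min\{Mk^{-1/2},k\}\leq M^{2/3}$, we obtain \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
We may assume that $T=1$, $g\in D(L^2)$ and $\|g\|+\|Lg\|\leq1$. Then $\|\alpha\|\leq2$. As $\partial_s^2\Theta(s)=(LP_{s/2})^2\alpha$, \eqref{eq:analytic} gives $M\leq C$, and Proposition \ref{prop:main} applies.
\end{proof}

\begin{remark}
Assumption \textbf{(A1)} holds for isotropic stable processes, by scaling and the radial monotonicity of their densities. By the Harnack inequality of \cite{LY}, it also holds for Brownian motion on a complete manifold with Ricci curvature bounded below. Discounting only increases $\gamma$ by $2rT$.
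\end{remark}

The order $1/n$ cannot be improved, except in trivial cases.

\begin{proposition}\label{prop:sharp}
Assume \textbf{\textup{(A1)}} for every $T$, and \textbf{\textup{(A2)}}. Let $x$ be such that $V(t,x)>g(x)$ for some $t$. Then
\[
\limsup_{n\to\infty}\,n\big(V_n(T,x)-V(T,x)\big)<0
\]
for all $T$ in a set of positive Lebesgue measure.
\end{proposition}

\begin{proof}
The function $V(\cdot,x)$ is a uniform limit of the functions $u(\cdot,x)$ belonging to the payoffs $P_ag$. It is therefore continuous on $[0,\infty)$, and locally semiconvex on $(0,\infty)$ by Lemma \ref{lem:semiconvex}. So the singular part of its distributional second derivative is nonnegative. Being bounded, nondecreasing and not constant, the function is not convex. Hence its pointwise second derivative is negative on a set of positive measure. The derivation of \eqref{eq:limsup} applies at almost every point of this set.
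\end{proof}

\section{L\'evy processes}\label{sec:levy}

Let $X$ be a L\'evy process in $\R^d$ whose Gaussian covariance matrix is positive definite. The drift $b$ and the L\'evy measure $\Pi$ are arbitrary, and $\B$ consists of the bounded uniformly continuous functions. Constants may now depend on $T$, $r$ and the law of $X$.

\begin{theorem}\label{thm:levy}
If $g$ satisfies \textbf{\textup{(A2)}}, then for all $n\geq1$
\[
\sup_{x\in\R^d}|V_n(T,x)-V(T,x)|\leq\frac Cn\big(\|g\|+K\big).
\]
\end{theorem}

After a change of the time scale and a linear change of coordinates, $T=1$ and the Gaussian part is a standard Brownian motion. We may assume \eqref{eq:normal} and $n\geq d+10$. The theorem then follows from Proposition \ref{prop:main} and the next two lemmas. The first rests on the well-known semiconvexity of the logarithm of a positive solution of the heat equation, see \cite{Ham}.

\begin{lemma}
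Assumption \textbf{\textup{(A1)}} holds.
\end{lemma}

\begin{proof}
Let $f\geq0$, $f\neq0$, and $F=P_tf$. Then $F$ is the convolution of a bounded nonnegative function with the Gaussian density of variance $t$. By H\"older's inequality, $\log F(x)+|x|^2/(2t)$ is convex. Using $e^y\geq1+y$, we deduce that
\[
F(x+z)-F(x)-z\cdot\nabla F(x)\geq-\frac{|z|^2}{2t}F(x),\qquad\Delta F\geq\frac{|\nabla F|^2}F-\frac dtF.
\]
Moreover, $b\cdot\nabla F\geq-|\nabla F|^2/(2F)-|b|^2F/2$. The L\'evy--Khintchine form of $L$ thus gives
\[
\partial_tP_tf=LF\geq-\left(\frac1{2t}\Big(d+\int_{|z|\leq1}|z|^2\,\Pi(dz)\Big)+\frac{|b|^2}2+\Pi(|z|>1)+r\right)F.
\]
For $t\leq2$ and $\gamma$ large, the right hand side is at least $-\gamma F/t$.
\end{proof}

\begin{lemma}
Under \eqref{eq:normal}, we have $\E_x\{M(hN_\tau,X_\tau)^{2/3}\}\leq C$ for all $x$ and all stopping times $\tau\leq S_n$.
\end{lemma}

\begin{proof}
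Write $\|f\|_*=\sup_y\int_{B(y,1)}|f(x)|\,dx$. The law of $X_1$ has a positive continuous density, and $P_1\alpha\leq C$ by \eqref{eq:macro}. As $\alpha\geq0$, it follows that $\|\alpha\|_*\leq C$.

(1) \emph{Kernel estimates.} Let $\delta\in\{2,1,\frac12,\frac14,\dots\}$ and $\delta^2/4<s\leq\delta^2$. Let $\Pi_\delta$ be the restriction of $\Pi$ to $\{|z|>\delta\}$, and let $\pi_\delta$ be its mass. We let measures act on functions by $\Pi_\delta f(x)=\int f(x+z)\Pi_\delta(dz)$. Since $\int(1\wedge|z|^2)\Pi(dz)<\infty$, we have $\sum_\delta\delta^2\pi_\delta\leq C$.

Let $X^\delta$ be the process without the jumps larger than $\delta$, and $(P^\delta_s)$ its undiscounted semigroup. Started at zero, $\delta^{-1}X^\delta_{\delta^2t}$ is the sum of a standard Brownian motion and an independent L\'evy process $Y$. The jumps of $Y$ are bounded by $1$, and the mean and variance of $Y_1$ are bounded uniformly in $\delta$. Hence $\E e^{|Y_t|}\leq C$ for $t\leq1$. For $1/4\leq t\leq1$, the density of the sum and its spatial derivatives up to order four are therefore bounded by $Ce^{-|x|}$. Applying the generator at most twice, we see that the kernel of $s^j\partial_s^jP^\delta_s$, $j=0,1,2$, is bounded in absolute value by $C\varphi_\delta$, where $\varphi_\delta(x)=\delta^{-d}e^{-|x|/\delta}$.

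Now $P_s=e^{-(r+\pi_\delta)s}P^\delta_s\exp(s\Pi_\delta)$. Differentiating twice gives
\[
s^2|\partial_s^2\Theta(s)|\leq C\varphi_\delta*(\alpha+\Lambda_\delta\alpha),\qquad\Lambda_\delta=(I+\delta^2\Pi_\delta)^2\exp(\delta^2\Pi_\delta)-I.
\]
Here $\Lambda_\delta$ is a positive measure of mass at most $C\delta^2\pi_\delta$. The same decomposition shows that, for some $c_0>0$,
\begin{equation}\label{eq:stay}
\PP_x\big(|X_s-x|\leq\sqrt{s/2}\big)\geq c_0\qquad\text{for }0<s\leq2.
\end{equation}
Indeed, with probability at least $e^{-C}$ there is no jump larger than $\delta$ up to time $s$, and the rescaled densities are uniformly bounded below on the unit ball.

(2) \emph{A maximal function.} Put
\[
\alpha^*=\sup_\delta\varphi_\delta*\alpha+\sum_\delta\varphi_\delta*\Lambda_\delta\alpha.
\]
The sum has $\|\cdot\|_*$-norm at most $C$. On a ball $B(y,1)$, the supremum is at most $C$ plus $C$ times the Hardy--Littlewood maximal function of $\alpha\mathbf1_{B(y,2)}$. The weak type $(1,1)$ inequality for the latter implies that
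\begin{equation}\label{eq:kolmogorov}
\|(\alpha^*)^{2/3}\|_*\leq C.
\end{equation}
A translation by at most $2\delta$ changes $\varphi_\delta$ by a bounded factor. By (1), therefore,
\begin{equation}\label{eq:cone}
M(t,x)\leq1+C\alpha^*(y)\qquad\text{whenever }|x-y|\leq\sqrt t.
\end{equation}

(3) \emph{Conclusion.} Given the past up to $\tau$, with $N_\tau=k\geq1$, the time $S_n-\tau$ has mean $kh$. It is thus at most $2kh$ with probability at least $1/2$. By \eqref{eq:stay} and the strong Markov property, $|X_{S_n}-X_\tau|\leq\sqrt{kh}$ with conditional probability at least $c_0/2$. Hence \eqref{eq:cone} yields
\[
\E_x\left\{M(hN_\tau,X_\tau)^{2/3}\right\}\leq1+C\,\E_x\left\{\alpha^*(X_{S_n})^{2/3}\right\}.
\]
Conditioning on the non-Gaussian part of $X$ gives $\E_xf(X_s)\leq C(1+s^{-d/2})\|f\|_*$ for $f\geq0$. Since $\E S_n^{-d/2}\leq C$, the claim follows from \eqref{eq:kolmogorov}.
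\end{proof}

\section{An illustration: American options}\label{sec:put}

Let the asset prices be $e^{X^1},\dots,e^{X^d}$, with $X$ as in Section \ref{sec:levy}. This includes the models of Black--Scholes, Merton and Kou. Every bounded smooth function with bounded derivatives satisfies \textbf{(A2)}, and so does the maximum of finitely many functions that satisfy \textbf{(A2)}.

Fix a strike $\kappa>0$ and weights $a_i\geq0$. Choose a smooth nondecreasing function $\chi$ with $\chi(y)=y$ on $[0,\kappa]$ which is constant on $[2\kappa,\infty)$. Then
\[
\Big(\kappa-\sum_{i=1}^da_ie^{x_i}\Big)^+=\max\Big\{0,\ \kappa-\chi\Big(\sum_{i=1}^da_ie^{x_i}\Big)\Big\},
\]
and the second entry is bounded together with all its derivatives. So Theorem \ref{thm:levy} applies to puts and basket puts. The put on the minimum of the assets is a maximum of ordinary puts and is covered as well.

In particular, for the American put with any maturity $T$,
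\[
\sup_{x\in\R}|V_n(T,x)-V(T,x)|\leq\frac Cn\qquad\text{for all }n\geq1.
\]
At every price at or above the strike, the payoff vanishes and the value is positive. By Proposition \ref{prop:sharp}, for each such price there is a set of maturities of positive measure on which
\[
\frac{c}{n}\leq V(T,x)-V_n(T,x)\leq\frac Cn
\]
for some $c=c(T,x)>0$ and all large $n$. Thus the order of Carr's approximation is exactly one.

\end{document}
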